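\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Double charmonium production at the $Z^0$ peak: closed-form one-loop amplitudes and resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nine channels of $e^+e^-\to\gamma^*/Z^0\to H_1+H_2$, with $H_{1,2}$ an $S$- or $P$-wave charmonium, survive at leading power in $m_c^2/s$. They carry most of the QCD double charmonium rate at the $Z^0$ peak, but the largest of them, $J/\psi+h_c$ and $\eta_c+\chi_{c0,2}$, have been known only at leading order in $\alpha_s$. We obtain the complete one-loop QCD correction to all nine leading-power amplitudes in closed form, including two-gluon annihilation and the top-bottom triangle. Two special cases reproduce the known asymptotic amplitudes for $\gamma^*\to J/\psi+\chi_{c0,2}$, with their constants and phases. We also sum the leading logarithms of $s/m_c^2$ to all orders, including quark-gluon mixing. The leading-order ratio $\sigma(\eta_c\chi_{c0}):\sigma(\eta_c\chi_{c2}):\sigma(J/\psi\,h_c)=1:2:3$ becomes $1:(0.4\text{--}0.7):(0.4\text{--}0.7)$, and the nine channels add up to $(1.5\text{--}1.8)\times10^{-3}$ fb. Finally, we express the $J/\psi+h_c$ rate through the $J/\psi+\gamma$ and $h_c+\gamma$ rates at next-to-leading logarithmic accuracy. The charmonium wave functions at the origin cancel in this relation.
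\end{abstract}

\maketitle

\section{Introduction}

Exclusive charmonium production is a clean test of nonrelativistic QCD (NRQCD)~\cite{nrqcd}. At the $Z^0$ peak it involves two widely separated scales, $\sqrt s$ and $m\equiv m_c$, so it also tests how NRQCD joins onto light-cone factorization~\cite{erbl}. Chen, Wu, Sun, Wang and Shen~\cite{cws} computed $e^+e^-\to H+\gamma$ and $e^+e^-\to H_1+H_2$ there at leading order (LO), for all $S$- and $P$-wave states. They named the next-to-leading order (NLO) correction and the choice of scale as the next tasks.

The radiative channels have since been brought to two loops with resummation~\cite{wy,gkn,syzp,syzs}. Less is known about double charmonium. Likhoded and Luchinsky~\cite{lilu} identified the nine channels that are not helicity suppressed,
\begin{equation}\label{nine}
H_e+H_o,\qquad H_e\in\{J/\psi,\eta_c,\chi_{c1}\},\qquad H_o\in\{h_c,\chi_{c0},\chi_{c2}\},
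\end{equation}
and studied them with the tree-level kernel and non-singlet evolution. Further tree-level studies, including relativistic and color-octet terms, are found in Refs.~\cite{liao,octet}. One-loop results for $Z^0$ decay exist for $J/\psi+\eta_c$, $J/\psi+J/\psi$ and $J/\psi+\chi_{cJ}$~\cite{luo,lsz}. For a virtual photon, $\eta_c+h_c$ is known at one loop~\cite{cjq}, and $J/\psi+\chi_{cJ}$ at one~\cite{zmc,wmc,dfj} and two loops~\cite{lls}.

To our knowledge, no loop correction has been computed for the five channels in Eq.~(\ref{nine}) that are produced by the axial current, or for $\chi_{c1}+h_c$. These include $J/\psi+h_c$ and $\eta_c+\chi_{c0,2}$, which make up about three quarters of the double charmonium rate in Ref.~\cite{cws}. Nor are we aware of a resummation of any of the nine amplitudes that includes the two-gluon component of the $\chi_{c0,2}$.

In this paper we derive three results:
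\begin{itemize}
\item the complete one-loop correction to all nine amplitudes, Eq.~(\ref{main});
\item its all-order leading-logarithmic (LL) completion with singlet mixing, Eq.~(\ref{resum});
\item a next-to-leading logarithmic (NLL) relation between $J/\psi+h_c$ and the radiative channels, Eq.~(\ref{relation}).
\end{itemize}
We use the standard leading-power factorization into hard kernels and light-cone distribution amplitudes (LCDAs). The matching of the LCDAs onto NRQCD follows Refs.~\cite{masi,jy,jwy}, and Dong, Feng and Jia~\cite{dfj} suggested applying it to $J/\psi+\chi_{c0,2}$. We work with color-singlet states at lowest order in the velocity $v$, and we omit QED corrections.

Section II contains the calculation, Sec.~III the numerical results and Sec.~IV a summary. The loop integrals are evaluated in the Appendices.

\section{Calculation technology}

We write $\ell=\ln2$, $\bar x=1-x$, $Q^2=-s-i0$ and $L=\ln(Q^2/m^2)$, where $m$ is the pole mass. The color factors are $N_c=C_A=3$ and $C_F=4/3$, and $\beta_0=11-2n_f/3$.

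\subsection{Cross sections for the processes}

At leading power both mesons have helicity zero. A meson of momentum $p_i$, in which the quark carries the fraction $x$, is represented by
\begin{equation}
v\bar u\to\frac{1}{4N_c}\sum_{\sigma=\pm}\phi^\sigma_i(x)P_\sigma\slashed p_i,\qquad P_\sigma=\frac{1+\sigma\gamma_5}{2}.
\end{equation}
Here $\phi^\sigma=\phi$ for $J/\psi,\chi_{c0},\chi_{c2}$ and $\phi^\sigma=\sigma\phi$ for $\eta_c,\chi_{c1},h_c$. The LCDA $\phi$ includes the decay constant. It is even under $x\to\bar x$ for $H_e$ and odd for $H_o$.

Write the vertex of the current $J^\mu$ as $\gamma^\mu\sum_\sigma g_\sigma P_\sigma$. After contraction with $p_1$, two of the four Born diagrams vanish. The other two give
\begin{equation}\label{born}
p_1\cdot\langle J\rangle=\frac{g_s^2C_F}{8N_c}\int_0^1 dx\,dy\sum_\sigma g_\sigma\phi_1^\sigma(x)\phi_2^\sigma(y)\,T_0,\qquad
T_0=\frac1{x\bar y}-\frac1{\bar xy}.
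\end{equation}
Since $T_0$ is odd under $(x,y)\to(\bar x,\bar y)$, one LCDA must be even and the other odd, which gives Eq.~(\ref{nine}). The sum over $\sigma$ selects the axial coupling $a_c$ for $J/\psi\,h_c$, $\eta_c\chi_{c0,2}$ and $\chi_{c1}\chi_{c0,2}$. It selects the vector coupling $v_c$ for the other four channels.

Up to a phase, $\langle J^\mu\rangle$ is this coupling times $(p_1-p_2)^\mu F$. At Born level
\begin{equation}\label{F0}
F_0=\frac{4\pi C_F\alpha_s(\mu)}{N_c\,s}N_eN_o,\qquad N_H=\int_0^1\frac{dx}{x}\,\phi_H(x).
\end{equation}
At lowest order in NRQCD, $\phi_e\propto\delta(x-\frac12)$ and $\phi_o\propto\delta'(x-\frac12)$. Their normalizations are~\cite{wy,lilu}
\begin{equation}
N^2_{J/\psi}=N^2_{\eta_c}=\frac{6|R_s(0)|^2}{\pi m},\qquad
N^2_{\chi_{c0}}=\frac{N^2_{\chi_{c2}}}2=\frac{N^2_{h_c}}3=\frac{N^2_{\chi_{c1}}}6=\frac{6|R_p'(0)|^2}{\pi m^3}.
\end{equation}

The angular distribution is $\sin^2\theta$, and the cross section is
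\begin{equation}
\sigma=\frac{\pi\alpha^2}{3s}|F|^2\,W_{A,V},\qquad
W_A=(1+v_e^2)|\chi|^2,\qquad W_V=\left|v_ev_c\chi-\tfrac23\right|^2+|v_c\chi|^2,
\end{equation}
for the axial and vector channels respectively. Here $v_e=-1+4s_w^2$, $v_c=1-\frac83s_w^2$, $a_c=1$ and $\chi=s/[16s_w^2c_w^2(s-m_Z^2+im_Z\Gamma_Z)]$.

\subsection{Hard scattering amplitude at one loop}

We write $F=F_0\,[1+(\alpha_s/\pi)K]$. A Dirac trace that contains only a meson, or only the current, must be attached by at least two gluons. At order $\alpha_s^2$ there are therefore three classes of diagrams:
\begin{enumerate}
\item[(i)] the current and both mesons lie in one trace;
\item[(ii)] a $C$-even meson lies in its own trace and is attached by two gluons;
\item[(iii)] the current couples to a closed quark triangle, which emits two gluons.
\end{enumerate}

\emph{Class (i).} By chiral symmetry, the hard kernel for either current is that of the pion form factor~\cite{mnp}. Define $\langle f\rangle$ as the average with weight $\phi_e(x)\phi_o(y)/(xyN_eN_o)$. The kernel multiplies Eq.~(\ref{F0}) by $1+(\alpha_s/4\pi)\langle I\rangle$, where, from Eq.~(12) of Ref.~\cite{isk},
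\begin{align}
I={}&C_F\Big[2(3+\ln xy)\ln\frac{Q^2}{\mu_F^2}+\ln^2xy+6\ln xy-\frac{\ln x}{\bar x}-\frac{\ln y}{\bar y}-\frac{28}3\Big]\nonumber\\
&+\beta_0\Big[\frac53-\ln xy-\ln\frac{Q^2}{\mu^2}\Big]-\frac{G(x,y)}{6}.
\end{align}
The color-suppressed function $G$ is given in Appendix~\ref{appA}.

The one-loop LCDAs enter only through $N_e$ and $N_o$, because the Born kernel is separable. The same moments govern the radiative amplitudes, which we normalize as~\cite{wy,gkn}
\begin{equation}\label{rad}
A_H=N_H\Big[1+\frac{\alpha_sC_F}{4\pi}\Big\langle(3+2\ln x)\ln\frac{Q^2}{\mu_F^2}+\ln^2x-9-k\,\frac{x\ln x}{\bar x}\Big\rangle\Big],
\end{equation}
with $k=1$ for $H_e$ and $k=3$ for $H_o$. Eliminating $N_e$ and $N_o$ gives
\begin{align}
F^{\rm(i)}&=\frac{4\pi C_F\alpha_s(\mu)}{N_c\,s}A_eA_o\Big[1+\frac{\alpha_s}\pi\Delta\Big],\label{prod}\\
\Delta&=\frac{\beta_0}4\Big[\frac53-\eta_e-\eta_o+\ln\frac{\mu^2}{Q^2}\Big]
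+\frac13\Big[2\eta_e\eta_o+5(\eta_e+\eta_o)-2\rho+\frac{26}3\Big]-\frac{\langle G\rangle}{24},\label{Delta}
\end{align}
where $\eta_e=\langle\ln x\rangle$, $\eta_o=\langle\ln y\rangle$ and $\rho=-\langle y\ln y/\bar y\rangle$. The explicit factorization-scale logarithm has canceled.

For the NRQCD LCDAs, $\langle f\rangle=(1-\frac12\partial_y)f$ at $x=y=\frac12$. Thus $\eta_e=-\ell$, $\eta_o=-\ell-1$ and $\rho=1-\ell$. Appendix~\ref{appA} gives $\langle G\rangle=(32\ell-16)/3$. Hence
\begin{equation}
\Delta=\frac{\beta_0}4\Big(\ln\frac{4\mu^2}{Q^2}+\frac83\Big)+\frac23\ell^2-\frac{22}9\ell+\frac79 .
\end{equation}

The one-loop radiative amplitudes are known~\cite{wy,syzp,syzs}. Relative to their Born values they equal $1+(\alpha_s/\pi)C_H$, with
\begin{equation}
C_H=\lambda_HL+\frac{\ell^2}3-\frac{\pi^2}9+d_H,\qquad \lambda_e=\frac{3-2\ell}3,\qquad\lambda_o=\frac{1-2\ell}3 .
\end{equation}
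The constants $d_H$ are listed in Table~\ref{tabc}. Class (i) contributes $C_e+C_o+\Delta$ to $K$.

\emph{Class (ii).} Each $C$-even meson $H$ adds a term $S_H$ to $K$, which does not depend on its partner. Appendix~\ref{appB} gives
\begin{align}
S_{\eta_c}&=S_{\chi_{c1}}=-\frac{1+2\ell}6,\label{SP}\\
S_{\chi_{c0}}&=\ell L-\frac52\ell^2-\frac23\ell+\frac{\pi^2}6-\frac13,\qquad
S_{\chi_{c2}}=S_{\chi_{c0}}+1-4\ell+\frac{i\pi}2 .\label{Schi}
\end{align}

\emph{Class (iii).} This class vanishes for the vector current by Furry's theorem. For the axial current the light generations cancel, and Appendix~\ref{appC} gives the top-bottom remainder
\begin{equation}\label{T}
T=\frac23\ell-\frac5{12}+\frac{s}{96m_t^2}+O\Big(\frac{s^2}{m_t^4}\Big).
\end{equation}
We set $T=0$ in the vector channels.

Adding the three classes gives our main result:
\begin{equation}\label{main}
\boxed{\;K=\frac{\beta_0}4\Big(\ln\frac{4\mu^2}{Q^2}+\frac83\Big)+\lambda L+\frac43\ell^2-\frac{22}9\ell-\frac{2\pi^2}9+\frac79+b_{H_e}+b_{H_o}+T\;}
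\end{equation}
Here $\lambda=\frac43(1-\ell)$ if $H_o=h_c$, and $\lambda=\frac13(4-\ell)$ if $H_o=\chi_{c0,2}$. The constant $b_H$ is $d_H$ plus the non-logarithmic part of $S_H$, and it is listed in Table~\ref{tabc}.

\begin{table}[h]
\begin{tabular}{|c||c|c|}
\hline
$H$ & $d_H$ & $b_H$\\
\hline\hline
$J/\psi$ & $-\ell/3-3$ & $-\ell/3-3$\\
$\eta_c$ & $\ell-3$ & $2\ell/3-19/6$\\
$\chi_{c1}$ & $-\ell/3-7/3$ & $-2\ell/3-5/2$\\
\hline
$h_c$ & $-\ell-4/3$ & $-\ell-4/3$\\
$\chi_{c0}$ & $3\ell$ & $-5\ell^2/2+7\ell/3+\pi^2/6-1/3$\\
$\chi_{c2}$ & $-\ell-2$ & $-5\ell^2/2-17\ell/3+\pi^2/6-4/3+i\pi/2$\\
\hline
\end{tabular}
\caption{The published radiative constants $d_H$, and the constants $b_H$ of Eq.~(\ref{main}).}\label{tabc}
\end{table}

Equation~(\ref{main}) is infrared finite also for two $P$-wave mesons. This agrees with the finding of Ref.~\cite{zmc} that the factorization-violating terms in that case are power suppressed.

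As a cross-check, take $H_e=J/\psi$ and set $r=4m^2/s$. Equation~(\ref{main}) becomes
\begin{equation}
K=\frac{\beta_0}4\Big(\ln\frac{4\mu^2}s+\frac83+i\pi\Big)-\frac{4-\ell}3(\ln r+i\pi)-
\begin{cases}
\frac1{18}(46+\pi^2-40\ell+33\ell^2),&\chi_{c0},\\[2pt]
\frac1{18}(64+\pi^2+104\ell+33\ell^2)-\frac{i\pi}2,&\chi_{c2}.
\end{cases}
\end{equation}
These are Eqs.~(4.5a) and (4.7a) of Ref.~\cite{dfj}, which were obtained from the full massive one-loop calculation. Nothing from that calculation was used above. The agreement therefore tests $\Delta$, Eq.~(\ref{Schi}), and the normalization and integrals that Eq.~(\ref{SP}) shares with it.

\subsection{Resummation of the leading logarithms}

We evolve the LCDAs from $\mu_0\sim m$ to $\mu_F=\sqrt s$ with $n_f=5$, treating $\ln(m_b/m)$ as a number of order one. Let $t=\beta_0^{-1}\ln[\alpha_s(\mu_0)/\alpha_s(\sqrt s)]$.

Expand the NRQCD LCDAs in $x\bar xC_n^{3/2}(2x-1)$. The $n$-th term contributes the fraction $w_n$ of $N_H$, where~\cite{jy,syzp}
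\begin{equation}
w_{2k}=(-1)^k(4k+3)\frac{(2k-1)!!}{(2k+2)!!},\qquad
w_{2k+1}=(-1)^k(4k+5)\frac{(2k+1)!!}{(2k+2)!!}.
\end{equation}
Even $n$ belong to $H_e$ and odd $n$ to $H_o$. All sums over $n$ are Abel sums.

Put $j_n=n(n+3)$ and $h_n=\sum_{i=1}^{n+1}1/i$. A non-singlet term evolves as $e^{-\gamma_nt}$, with $\gamma_n=C_F[4h_n-3-2/(j_n+2)]$. For a $C$-even meson, the flavor sum $\Sigma_n$ mixes with the gluon term $G_n$:
\begin{equation}\label{mix}
\frac d{dt}\begin{pmatrix}\Sigma_n\\G_n\end{pmatrix}=
\begin{pmatrix}-\gamma_n&n_fu_n\\c_n&-\gamma_n^g\end{pmatrix}\begin{pmatrix}\Sigma_n\\G_n\end{pmatrix},\qquad
\begin{pmatrix}\Sigma_n\\G_n\end{pmatrix}_{t=0}=\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
The entries are the standard one-loop singlet anomalous dimensions~\cite{br}:
\begin{align}
n\ \text{odd}:\quad&u_n=C_F\frac{j_n+4}{j_n+2},\quad c_n=\frac8{j_n}-\frac4{j_n+2},\quad
\gamma^g_n=C_A\Big[4h_n-\frac4{n(n+1)}-\frac4{(n+2)(n+3)}\Big]-\beta_0,\\
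n\ \text{even}:\quad&u_nc_n=\frac{4C_Fj_n}{(j_n+2)^2},\quad\gamma^g_n=C_A\Big[4h_n-\frac8{j_n+2}\Big]-\beta_0 .
\end{align}
For odd $n$ we have normalized $G_n$ so that it adds directly to the quark term in the Born amplitude. Appendix~\ref{appB} shows that this fixes $c_n$. For even $n$ the gluon has no Born kernel, and only the product $u_nc_n$ matters.

With $\bar\gamma=(\gamma_n^g+\gamma_n)/2$, $\delta=(\gamma^g_n-\gamma_n)/2$ and $\Omega^2=\delta^2+n_fu_nc_n$, the solution is
\begin{equation}
\Sigma_n=e^{-\bar\gamma t}\Big(\cosh\Omega t+\frac\delta\Omega\sinh\Omega t\Big),\qquad
G_n=e^{-\bar\gamma t}\,\frac{c_n}\Omega\sinh\Omega t .
\end{equation}
Define
\begin{equation}
E_{e,o}=\sum_{n\ {\rm even,odd}}w_ne^{-\gamma_nt},\qquad
\xi_{e,o}=\frac1{n_f}\sum_{n\ {\rm even,odd}}w_n\big(\Sigma_n-e^{-\gamma_nt}\big),\qquad
E_g=\sum_{n\ {\rm odd}}w_nG_n .
\end{equation}
Relative to its NRQCD value, the charm moment of a $C$-even meson is $E+\xi$, and the moment of each other flavor is $\xi$. A $C$-odd meson has only the charm moment $E$.

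We insert these moments in the Born amplitude and sum over flavors, using $a_u+a_d+a_s+a_b=-2a_c$. The amplitude is then multiplied by
\begin{equation}
{\cal E}=\begin{cases}
E_eE_o,&J/\psi\,h_c,\\
(E_e+\xi_e)E_o,&\eta_ch_c,\ \chi_{c1}h_c,\\
E_e(E_o+\xi_o+E_g),&J/\psi\,\chi_{c0,2},\\
(E_e+\xi_e)(E_o+\xi_o+E_g)-2\xi_e(\xi_o+E_g),&\eta_c\chi_{c0,2},\ \chi_{c1}\chi_{c0,2}.
\end{cases}
\end{equation}
Its expansion is ${\cal E}=1+4\lambda t+O(t^2)$, which reproduces the logarithm in Eq.~(\ref{main}).

To match the two results we write $K=\lambda\ln(s/\mu_0^2)+K_h+K_c$. The hard part is
\begin{equation}
K_h=\frac{\beta_0}4\Big(\ln\frac{4\mu^2}{Q^2}+\frac83\Big)-i\pi\lambda+\frac43\ell^2-\frac{22}9\ell-\frac{38}9+S_{H_e}+S^{\rm h}_{H_o}+T .
\end{equation}
Here $S^{\rm h}_{\chi_{c0,2}}=-\frac32\ell^2-\frac83\ell+\frac23$ from Eq.~(\ref{Sh}), and $S_{J/\psi}=S^{\rm h}_{h_c}=0$. The remainder $K_c$ does not depend on $s$. Then
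\begin{equation}\label{resum}
F=F_0\,{\cal E}\,\Big[1+\frac{\alpha_s(\mu)}\pi K_h+\frac{\alpha_s(\mu_0)}\pi K_c\Big]
\end{equation}
is exact at NLO and contains all terms $(\alpha_sL)^n$. Moving a constant between $K_h$ and $K_c$ changes it only beyond this accuracy.

\subsection{A relation with the radiative channels}

The channel $J/\psi+h_c$ allows a stronger statement. Both mesons are $C$-odd, so class (ii) is absent. Other flavors first enter the evolution at three loops, which is beyond NLL accuracy. Equation~(\ref{prod}), with $\Delta\to\Delta+T$, is therefore the full amplitude for LCDAs of any shape.

For $\mu\sim\mu_F\sim\sqrt s$ the hard kernels contain no large logarithms. The one-loop matching of the LCDAs and their two-loop evolution are entirely contained in $A_{J/\psi}$ and $A_{h_c}$ at NLL accuracy. To capture all terms $\alpha_s(\alpha_sL)^n$, it thus suffices to evaluate $\Delta+T$ with the LL LCDAs.

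Let $\Gamma_\nu=\alpha m_Z/(24s_w^2c_w^2)$ be the width into one neutrino species, and let $e_c=2/3$. The widths are
\begin{equation}
\Gamma(Z^0\to J/\psi\,h_c)=\frac{\Gamma_\nu}8|F|^2,\qquad
\Gamma(Z^0\to H\gamma)=\frac{\Gamma_\nu}8\,\frac{8\pi\alpha e_c^2|A_H|^2}{m_Z^2}\quad(H=J/\psi,h_c).
\end{equation}
Since $C_F/N_c=e_c^2$, we obtain at leading power
\begin{equation}\label{relation}
\boxed{\;\Gamma(Z^0\to J/\psi\,h_c)=2\,\frac{\alpha_{\rm eff}^2}{\alpha^2}\,\frac{\Gamma(Z^0\to J/\psi\,\gamma)\,\Gamma(Z^0\to h_c\gamma)}{\Gamma_\nu}\;}
\end{equation}
with
\begin{equation}
\alpha_{\rm eff}=\alpha_s(\mu)\Big[1+\frac{\alpha_s}\pi\,{\rm Re}(\Delta+T)\Big].
\end{equation}
The wave functions at the origin cancel. The charm mass and the relativistic corrections enter only through the shape dependence of the $O(\alpha_s)$ term. Equation~(\ref{relation}) is the charmonium analogue of the known relation between the pion form factor and the square of the $\pi\gamma$ transition form factor~\cite{erbl,bjpr}.

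For the $n$-th Gegenbauer term, $\langle3+2\ln x\rangle_n=-\gamma_n/C_F$ and $\langle x\ln x/\bar x\rangle_n=-1/(j_n+2)$. The LL averages in Eq.~(\ref{Delta}) are therefore
\begin{equation}\label{LLav}
\eta_{e,o}=-\frac32+\frac1{2C_F}\frac{d\ln E_{e,o}}{dt},\qquad
\rho=\frac1{E_o}\sum_{n\ {\rm odd}}\frac{w_ne^{-\gamma_nt}}{j_n+2}.
\end{equation}

\section{Numerical results}

\subsection{Input parameters}

We use the inputs of Ref.~\cite{cws}:
\begin{gather*}
m=1.5\ {\rm GeV},\qquad |R_s(0)|^2=0.810\ {\rm GeV}^3,\qquad |R_p'(0)|^2=0.075\ {\rm GeV}^5,\\
m_Z=91.1876\ {\rm GeV},\qquad \Gamma_Z=2.4952\ {\rm GeV},\qquad s_w^2=0.2312,\qquad \alpha=1/130.9,\\
\alpha_s(m_Z)=0.1184,\qquad \alpha_s(2m)=0.26 .
\end{gather*}
In addition we take $\alpha_s(m_Z/2)=0.132$, $\alpha_s(m)=0.35$ and $m_t=172.5$ GeV. At the peak $W_A=166.1$ and $W_V=24.9$.

All numbers were evaluated by hand. The alternating series were summed by repeated averaging of their first five to seven partial sums, with the results
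\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\mu_0$&$t$&$E_e$&$E_o$&$E_g$&$\xi_o$&$\xi_e$\\
\hline\hline
$2m$&0.1026&1.183&0.900&0.225&0.020&$-0.001$\\
$m$&0.1414&1.235&0.846&0.282&0.035&$-0.001$\\
\hline
\end{tabular}
\end{center}
Interpolating to $t=0.132$ reproduces the non-singlet factors $1.222$ and $0.859$ of Ref.~\cite{syzp}.

\subsection{Basic results}

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
 &LO&LO&${\rm Re}\,K$&NLO&NLO+LL&NLO+LL\\
 &$\mu=2m$&$\mu=m_Z/2$& & &$\mu_0=2m$&$\mu_0=m$\\
\hline\hline
$J/\psi\,h_c$&19.0&4.9&0.79&5.2&3.9&2.8\\
$\eta_c\chi_{c2}$&12.7&3.3&4.22&4.4&4.1&2.7\\
$\eta_c\chi_{c0}$&6.3&1.6&10.77&3.1&5.6&6.2\\
$\chi_{c1}\chi_{c2}$&3.1&0.81&3.97&1.1&0.96&0.60\\
$\chi_{c1}\chi_{c0}$&1.6&0.40&10.51&0.76&1.3&1.5\\
\hline
$\eta_ch_c$&2.8&0.73&1.27&0.81&0.67&0.52\\
$\chi_{c1}h_c$&0.70&0.18&1.01&0.20&0.16&0.12\\
$J/\psi\,\chi_{c2}$&1.9&0.49&3.65&0.64&0.52&0.30\\
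$J/\psi\,\chi_{c0}$&0.95&0.24&10.19&0.45&0.76&0.81\\
\hline
Sum&49&13& &17&18&15\\
\hline
\end{tabular}
\caption{Leading-power cross sections at $\sqrt s=m_Z$, in units of $10^{-4}$ fb. The last four columns use $\mu=m_Z/2$. The NLO column is $\sigma_{\rm LO}[1+2(\alpha_s/\pi){\rm Re}\,K]$. The last two columns use the square of Eq.~(\ref{resum}) with the real parts of $K_h$ and $K_c$; the imaginary parts contribute at the next order.}\label{tabs}
\end{table}

Table~\ref{tabs} collects the cross sections. Our Born formula agrees with the leading-power widths of Ref.~\cite{lilu} in all nine channels. It also agrees with Ref.~\cite{cws} for $\eta_ch_c$ and $J/\psi\,\chi_{c0,2}$, allowing for power corrections. The other six entries of Ref.~\cite{cws} are lower, for example $1.3\times10^{-3}$ fb for $J/\psi\,h_c$. We have not traced this difference.

The table shows three effects.
\begin{itemize}
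\item The overall coupling belongs to the hard scale. The corrected sum is about a third of the LO result with $\alpha_s(2m)$.
\item Singlet mixing is a large effect for $\chi_{c0,2}$. At $\mu_0=2m$ it raises their evolution factor from $0.90$ to $1.14$, which is about $60\%$ in the rate.
\item The spin-symmetry ratio $\sigma(\eta_c\chi_{c0}):\sigma(\eta_c\chi_{c2}):\sigma(J/\psi\,h_c)=1:2:3$ does not survive. It becomes $1:0.73:0.70$ for $\mu_0=2m$ and $1:0.43:0.45$ for $\mu_0=m$. In both cases $\eta_c+\chi_{c0}$ is the largest channel.
\end{itemize}

For Eq.~(\ref{relation}), Eq.~(\ref{LLav}) at $\mu_0=2m$ gives $\eta_e=-1.04$, $\eta_o=-2.05$ and $\rho=0.26$. Hence
\begin{equation}
{\rm Re}(\Delta+T)=\frac{23}{12}\Big(4.76+\ln\frac{\mu^2}{s}\Big)-1.01+\Big(T-\frac{\langle G\rangle}{24}\Big).
\end{equation}
The last bracket is $-0.04$ for unevolved LCDAs. We use this value, and have not evaluated its evolution numerically.

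For $\mu=m_Z/2$, $m_Z/4$ and $m_Z/8$, where $\alpha_s=0.132$, $0.150$ and $0.174$, we find $\alpha_{\rm eff}=0.162$, $0.170$ and $0.175$. With $\alpha=1/137$ for the real photon and ${\cal B}(Z^0\to\nu\bar\nu)=0.0667$ per species,
\begin{equation}\label{num}
{\cal B}(Z^0\to J/\psi\,h_c)\simeq(1.5\text{--}1.7)\times10^4\;{\cal B}(Z^0\to J/\psi\,\gamma)\,{\cal B}(Z^0\to h_c\gamma),
\end{equation}
where both mesons on the left are longitudinal.

\subsection{Expected events at a $Z$ factory}

A luminosity of $10^{36}\,{\rm cm^{-2}s^{-1}}$ gives $10^4\,{\rm fb}^{-1}$ in $10^7$ s. The nine channels then yield 15--18 events per year, about six of them $\eta_c+\chi_{c0}$. For comparison, Ref.~\cite{cws} estimated 38 double charmonium events in all channels. These counts do not include initial-state radiation, branching fractions or efficiencies, so observing the channels will be difficult.

A transverse $J/\psi$ can also be produced by photon fragmentation~\cite{gg,luo}. That contribution has different helicities and does not interfere with the amplitudes computed here. It must be added to obtain unpolarized $J/\psi$ rates.

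\subsection{Theoretical uncertainties}

Lowering $\mu$ from $m_Z/2$ to $m_Z/4$ raises every LO rate by $29\%$. At NLO+LL with $\mu_0=2m$, the rates for $J/\psi\,h_c$, $\eta_c\chi_{c2}$ and $\eta_c\chi_{c0}$ change by $-7\%$, $-11\%$ and $+4\%$.

The dependence on $\mu_0$ is larger, as the last two columns of Table~\ref{tabs} show. At fixed wave functions, the Born rates also scale as $m^{-4}$ for one $P$-wave meson and as $m^{-6}$ for two. Corrections of order $v^2$ are not included. These low-scale effects largely cancel in Eq.~(\ref{num}). For example, changing $\mu_0$ from $2m$ to $m$ moves $\alpha_{\rm eff}$ by about $1\%$.

At Born level, power corrections are about $20\%$ for the unpolarized $J/\psi\,\chi_{c0}$ and $\chi_{c1}\chi_{c0}$ rates, and at most $6\%$ for the others~\cite{lilu}.

\section{Summary}

We have obtained the one-loop QCD amplitudes for all nine leading-power double charmonium channels at the $Z^0$ peak, Eq.~(\ref{main}), and summed their leading logarithms with singlet mixing, Eq.~(\ref{resum}). The corrections reorder the channels and make $\eta_c+\chi_{c0}$ the largest. For $J/\psi+h_c$, Eq.~(\ref{relation}) ties the rate to the radiative channels at NLL accuracy. The two-loop low-scale corrections known for those channels~\cite{syzp,syzs} therefore carry over to it.

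We have not treated the helicity-suppressed amplitudes, which contain double logarithms~\cite{dfj}. An NLL treatment of the eight channels with a $C$-even meson also remains open. It requires the two-loop singlet evolution and the one-loop gluonic kernels.

\appendix

\section{The color-suppressed kernel}\label{appA}

Let $D(x)={\rm Li}_2(x)-{\rm Li}_2(\bar x)$ and $W=D(x)-D(y)+\ln\bar x\ln y-\ln\bar y\ln x$. The function of Ref.~\cite{isk} is
\begin{align}
G={}&\frac{2(\bar xx^2+\bar yy^2)}{(x-y)^3}W+\frac{2(x+y-2xy)\ln\bar x\bar y+4xy\ln xy}{(x-y)^2}\nonumber\\
&+2\big[\ln\bar x\ln y+\ln\bar y\ln x-D(x)-D(y)\big]-4\ln\bar x\ln\bar y-\frac{20}3 .
\end{align}
It is symmetric, so $\langle G\rangle=g(\frac12)-\frac14g'(\frac12)$ with $g(u)=G(u,u)$.

Put $x=u+\delta$, $y=u-\delta$, $a=\ln u$ and $b=\ln\bar u$. Using $D'=-b/u-a/\bar u$,
\begin{equation}
W=-4\delta\Big(\frac a{\bar u}+\frac bu\Big)+\delta^3\Big[\frac2{3u^2\bar u^2}-\frac43\Big(\frac a{\bar u^3}+\frac b{u^3}\Big)\Big]+O(\delta^5).
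\end{equation}
The poles in $\delta$ cancel in $G$, leaving
\begin{equation}
g=-2(1-3u)\Big(\frac a{\bar u}+\frac bu\Big)-\frac23\Big(\frac{u^2a}{\bar u^2}+\frac{\bar ub}u\Big)+2(b-a)-\frac2{3\bar u}-4D+4b(a-b)-\frac{20}3 .
\end{equation}
Thus $g(\frac12)=-\frac83\ell-8$ and $g'(\frac12)=-\frac{160}3\ell-\frac{32}3$, which gives $\langle G\rangle=(32\ell-16)/3$.

\section{The two-gluon diagrams}\label{appB}

The massless kernels of this class are related by crossing to the pure-singlet kernels of meson electroproduction~\cite{isk,mlps,dmp}. We calculate directly, so that the hard and massive parts share one regulator and all traces are four-dimensional.

\subsection{Reduction to one integral}

Let meson 1 share a trace with the current, and let meson 2 be attached by the gluons
\[
k_1=zp_2+\beta p_1+k_\perp,\qquad k_2=p_2-k_1,\qquad k_\perp^2=-{\bf k}^2 .
\]
Define
\[
D_1=(k_1+xp_1)^2,\qquad D_2=(k_2+\bar xp_1)^2,\qquad D_3=(k_1-yp_2)^2 .
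\]
For transverse indices, define $t_\sigma^{ij}={\rm Tr}[P_\sigma\slashed p_1\slashed p_2\gamma^i\gamma^j]/s\equiv g_\perp^{ij}+i\sigma\epsilon^{ij}$.

These diagrams conserve the current, so we may contract it with $p_1$. Only the diagrams with the current between the two gluon vertices survive. Their trace is
\begin{equation}
-{\rm Tr}[P_\sigma\slashed p_1\gamma^\mu\slashed k_1\slashed p_1\slashed k_2\gamma^\nu]=s^2z\bar z\,t_{\sigma,ij}\,e_1^{i\mu}e_2^{j\nu},
\end{equation}
where
\[
e_1^{i\mu}=g^{i\mu}-\frac{2k^ip_1^\mu}{zs},\qquad e_2^{j\nu}=g^{j\nu}+\frac{2k^jp_1^\nu}{\bar zs}.
\]
For a massless pair in meson 2, the azimuthal average of the second trace is
\begin{equation}
{\rm Tr}[P_\tau\slashed p_2\slashed e_1^i(y\slashed p_2-\slashed k_1)\slashed e_2^j]
=t^{ij}_{-\tau}\Big[\beta s+\frac{(2z-1){\bf k}^2}{z\bar z}\Big]+\frac{2(y-z){\bf k}^2}{z\bar z}\,g_\perp^{ij}.
\end{equation}
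Now use $t_\sigma\cdot t_{-\tau}=2(1+\sigma\tau)$, $\beta s=k_1^2-k_2^2$ and ${\bf k}^2=-\bar zk_1^2-zk_2^2$. The product of the two traces becomes $s^2(U+\sigma\tau V)$, with
\begin{equation}
U=2\big[\bar z(z+1-2y)k_1^2+z(z-2y)k_2^2\big],\qquad V=2\big[\bar z^2k_1^2-z^2k_2^2\big].
\end{equation}
The sum over $\tau$ selects $U$ if meson 2 is $\chi_{c0,2}$, and $V$ if it is $\eta_c$ or $\chi_{c1}$. The crossed diagram follows from $x\to\bar x$ and $V\to-V$, and it doubles the result.

The vertices, propagators and color traces give the factor $ig_s^4C_F/(32N_c)$. Comparing with Eq.~(\ref{born}), we find $T_0\to T_0+T_S$, where
\begin{equation}\label{TS}
T_S=ig_s^2s^2\int\frac{d^4k_1}{(2\pi)^4}\,\frac{U\ \text{or}\ V}{k_1^2k_2^2D_1D_2D_3}.
\end{equation}

With the massive second trace this integral is finite. We continue its transverse measure to $2-2\epsilon$ dimensions and expand by regions. There is a hard region, described by Eq.~(\ref{TS}), and a region collinear to $p_2$, in which $D_1D_2\to x\bar xz\bar zs^2$. We drop a common factor that tends to one as $\epsilon\to0$.

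\subsection{The hard region}

The exchange $k_1\leftrightarrow k_2$, $(x,y)\to(\bar x,\bar y)$ shows that the two terms of $U$, and those of $V$, contribute equally. The identity $xzs=D_1-k_1^2$ then reduces the boxes to triangles:
\begin{equation}
T_S=-\frac{\alpha_s}{\pi x}\big(J_0[w]-J_1[w]\big),\qquad w=z-2y\ \ \text{for }U,\qquad w=-z\ \ \text{for }V .
\end{equation}
With Feynman parameters on the unit simplex and $z=a_2+ya_3$,
\begin{equation}
J_0[w]=\int\frac{[da]\;(Q^2)^{-\epsilon}\,w}{[\bar xa_2(a_0+\bar ya_3)]^{1+\epsilon}},\qquad
J_1[w]=\int\frac{[da]\;w}{a_1a_2+\bar x\bar ya_2a_3+xya_1a_3}.
\end{equation}

At $x=y=\frac12$ the denominator of $J_1$ is $f=a_1a_2+a_3(a_1+a_2)/4$. Set $a_{1,2}=u(1\pm\zeta)/2$, so that $f=u(1-u\zeta^2)/4$. Integrating the geometric series gives
\begin{equation}
\int\frac{[da]}f=8\ell,\qquad\int\frac{[da]\,a_3}f=\frac{16\ell-4}3,\qquad
\int\frac{[da]\,a_3(a_1-a_2)^2}{4f^2}=\frac83(1-\ell).
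\end{equation}

\emph{The case $V$.} Meson 1 has an odd LCDA, so we need $\partial_xT_S/\partial_xT_0$ at $x=y=\frac12$, where $\partial_xT_0=-16$. The collinear region is proportional to $1/(x\bar x)$ and drops out. The result is thus the same for $\eta_c$ and $\chi_{c1}$, and the polarized gluon LCDA has no Born kernel, as is known~\cite{dmp}.

At $y=\frac12$,
\[
\frac{J_0[z]}x=\frac{{\rm const}+(2\ell-1)\ln\bar x}{x\bar x},
\]
where the constant contains the pole and does not contribute to the derivative. At $x=\frac12$ we have $J_1[z]=4\ell$ and $\partial_xJ_1[z]=\frac83(1-\ell)$. Therefore
\begin{equation}
S_{\eta_c}=S_{\chi_{c1}}=-\frac1{16}\Big[8-16\ell-\frac{16}3(1-\ell)+16\ell\Big]=-\frac{1+2\ell}6 .
\end{equation}

\emph{The case $U$.} Now we need $\partial_yT_S/\partial_yT_0$, where $\partial_yT_0=16$. Direct integration gives
\begin{equation}\label{J0U}
J_0=\frac{(\bar xQ^2)^{-\epsilon}}{\bar x}\Big\{\frac1\epsilon\Big[1-\frac{(2y-1)\ln\bar y}y\Big]+2+\frac{(2y-1)\ln^2\bar y}{2y}+\frac{\bar y\ln\bar y}y\Big\}.
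\end{equation}
At the midpoint,
\[
\partial_yJ_0=8\ell\Big(\frac1\epsilon-\ln Q^2\Big)+12\ell^2+8\ell-4,\qquad \partial_yJ_1=\frac43-\frac{40}3\ell .
\]
The hard contribution is $-\frac18\partial_y(J_0-J_1)$, that is,
\begin{equation}\label{Sh}
S_{\rm hard}=-\ell\Big(\frac1\epsilon-\ln Q^2\Big)-\frac32\ell^2-\frac83\ell+\frac23 .
\end{equation}

Equation~(\ref{J0U}) also fixes the gluon normalization in Eq.~(\ref{mix}). For the $n$-th odd Gegenbauer term, the coefficient of $(\alpha_s/\pi)\ln Q^2$ relative to the Born term is
\[
\Big\langle\frac{y\ln y}{\bar y}-2y\ln y\Big\rangle_n=\frac2{j_n}-\frac1{j_n+2}=\frac{c_n}4 .
\]
Here $\langle y\ln y\rangle_n=-1/j_n$ follows from the Gegenbauer equation by partial integration.

\subsection{The collinear region for $\chi_{c0}$ and $\chi_{c2}$}

Let $P$ be the meson momentum, $M=2m$ its mass and $q$ the relative momentum of the pair. For $J=0,2$, the spin-triplet projector to first order in $q$ is $M[\slashed\varepsilon(\slashed P+M)+2q\cdot\varepsilon]$. The helicity-zero state is selected by
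\[
\varepsilon^\alpha q^\beta\to\varepsilon_L^\alpha\varepsilon_L^\beta-\kappa g_\perp^{\alpha\beta},
\]
with $\kappa=1$ for $\chi_{c0}$ and $\kappa=-\frac12$ for $\chi_{c2}$. This normalization corresponds to $\slashed p_2\partial_y$ at leading twist.

Put $r=(k_2-k_1)/2$ and $D=r^2-m^2$. The second trace, including its propagator, is $4M^2(n_0+n_1)/(D+2q\cdot r)$, where
\begin{align}
n_0&=(\varepsilon\cdot e_2)(P\cdot e_1)-(\varepsilon\cdot e_1)(P\cdot e_2)-(\varepsilon\cdot r)(e_1\cdot e_2),\\
n_1&=(\varepsilon\cdot e_1)(q\cdot e_2)+(\varepsilon\cdot e_2)(q\cdot e_1).
\end{align}
Expanding in $q$ and contracting with $t_\sigma$, we find that $\partial_y(U/D_3)$ is replaced by
\begin{equation}
\tilde U=\frac{4{\bf k}^2}D+\frac{8M^2z\bar z(\varepsilon_L\cdot r)^2}{D^2}-\kappa M^2\Big[\frac{8z\bar z}D+\frac{4{\bf k}^2(1-2z\bar z)}{D^2}\Big].
\end{equation}
The collinear contribution is then given by
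\[
\frac{\alpha_s}\pi S_{\rm coll}=\frac{ig_s^2}4\int\frac{d^dk_1}{(2\pi)^d}\,\frac{\tilde U}{z\bar zk_1^2k_2^2}.
\]

We integrate over $\beta$ by residues, taking $k_1^2=0$ for $z<y$ and $k_2^2=0$ for $z>y$. The two ranges contribute equally. At the first pole, with $w={\bf k}^2/M^2$ and $u=w+z^2$,
\[
k_2^2=-\frac{M^2(u-z)}z,\qquad D=-\frac{M^2u}{2z},\qquad \varepsilon_L\cdot r=-\frac{M(w-z^2)}{2z}.
\]
It follows that
\begin{equation}\label{Scoll}
S_{\rm coll}=S_{\rm b}-\frac{M^{-2\epsilon}}8\int_0^{1/2}dz\int_0^\infty dw\,\frac{w^{-\epsilon}\,\tilde U}{z\bar z\,(u-z-i0)} .
\end{equation}

The term $S_{\rm b}$ arises because the derivative also acts on the boundary $z=y=\frac12+q\cdot p_1/P\cdot p_1$. It is obtained by replacing $\int dz\,\tilde U$ with the undifferentiated numerator $-4z\bar z(w-z^2)/u$ at $z=\frac12$:
\begin{equation}
S_{\rm b}=\frac{M^{-2\epsilon}}2\int_0^\infty\frac{dw\,w^{-\epsilon}}{w+1/4}=\frac{m^{-2\epsilon}}{2\epsilon}+O(\epsilon).
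\end{equation}

Define $R=4(\kappa-1)z\bar z^2$ and $B=\kappa+2(1-\kappa)z\bar z$. Partial fractions give
\begin{equation}
\frac{\tilde U}{8z(u-z)}=\frac R{u-z}-\frac{z+R}u-\frac{2z^2B}{u^2}.
\end{equation}
Integrating Eq.~(\ref{Scoll}) over $w$ and then over $z$,
\begin{align}
S_{\rm coll}&=S_{\rm b}+\int_0^{1/2}\frac{dz}{\bar z}\Big[z\Big(\frac1\epsilon-\ln z^2M^2\Big)+R\Big(\ln\frac{\bar z}z-i\pi\Big)+2B\Big]\nonumber\\
&=\ell\Big(\frac1\epsilon-\ln m^2\Big)+\frac{\pi^2}6-\ell^2-1+2\kappa\ell+\frac{\kappa-1}3(2\ell-2-i\pi).
\end{align}
The pole cancels against Eq.~(\ref{Sh}), and the sum is Eq.~(\ref{Schi}).

\section{The triangle diagram}\label{appC}

The gluon momenta are now $k_1=xp_1+\bar yp_2$ and $k_2=\bar xp_1+yp_2$. The meson trace is $-s\,t_\sigma^{ij}$, so both gluons are transverse. We contract the current with $n=p_1-p_2$, which removes its component along $p_1+p_2$.

Let $d=x-y$. For a quark of mass $m_q$, Rosenberg's form of the triangle~\cite{rosenberg} reduces to
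\begin{equation}
\int\frac{d^4l}{(2\pi)^4}{\rm Tr}\Big[\frac1{\slashed l-m_q}\gamma^i\frac1{\slashed l+\slashed k_1-m_q}\slashed n\gamma_5\frac1{\slashed l-\slashed k_2-m_q}\gamma^j\Big]
=\frac{s\,\epsilon^{ij}}{4\pi^2}\big[(1+d)A_1-(1-d)A_2\big],
\end{equation}
where
\begin{equation}
A_1=\int_0^1da\int_0^{1-a}db\;\frac{ab\,k_1\cdot k_2+b\bar b\,k_2^2}{m_q^2-a\bar ak_1^2-b\bar bk_2^2-2ab\,k_1\cdot k_2},\qquad A_2=A_1\big|_{k_1\leftrightarrow k_2}.
\end{equation}
The sign and normalization are fixed by the mass term of the axial Ward identity. Mass-independent ambiguities cancel within each generation.

The remaining factors are $-ig_s^2a_q$ from the two orientations of the loop, $-1/(x\bar xy\bar ys^2)$ from the gluon propagators, and $-g_s^2C_Fs\sum_\sigma\phi_1^\sigma\phi_2^\sigma t_{\sigma,ij}/(16N_c)$ from the meson trace. We divide by twice Eq.~(\ref{born}), in which $T_0=-d/(x\bar xy\bar y)$. The Born kernel is then multiplied by $1+(\alpha_s/\pi)\sum_q(a_q/a_c)\tau_q$, with
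\begin{equation}
\tau_q(x,y)=-\frac12\Big[A_1+A_2+\frac{A_1-A_2}d\Big].
\end{equation}
For general LCDAs, $T$ is the average of $\tau_t-\tau_b$ with the weight $\phi_1\phi_2T_0$.

Since $T_0$ vanishes at $x=y=\frac12$, the NRQCD result needs only the value of $\tau_q$ at that point. Expand in $d$ and set $a,b=u(1\pm\zeta)/2$. This gives
\begin{equation}
\tau_q=\frac12\int_0^1du\int_0^1d\zeta\;u^2\bar u\Big[\frac1Y+\frac{2u\bar u\zeta^2}{Y^2}\Big],\qquad Y=\frac{4m_q^2}s-u(1-u\zeta^2)-i0 .
\end{equation}
For a heavy quark, $\tau_q=s/(96m_q^2)+O(s^2/m_q^4)$. For a massless quark we use
\begin{equation}
\int_0^1du\,d\zeta\,\frac{u\bar u}{1-u\zeta^2}=\frac{4\ell}{15}+\frac1{30},\qquad
\int_0^1du\,d\zeta\,\frac{u\bar u^2\zeta^2}{(1-u\zeta^2)^2}=\frac{13}{30}-\frac{8\ell}{15},
\end{equation}
which give $\tau_q=\frac5{12}-\frac23\ell$. Then $T=\tau_t-\tau_b$, with $m_b^2/s$ neglected, is Eq.~(\ref{T}).

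\end{document}
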